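\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\DeclareMathOperator{\vol}{vol}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\tors}{\mathrm{tors}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Counting maximal torsion cosets by means of tangent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mart\'inez's bounds for the maximal torsion cosets in a subvariety of $\Gm^n$, both for the usual degree and for the toric degree, with smaller constants.
A computation with a Jacobian matrix at torsion points replaces the estimates for Hilbert functions.

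The conjectures of Ruppert and of Aliev and Smyth follow, and so does Laurent's theorem on torsion points, which is not used in the proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a subvariety of the torus $\Gm^n=(\mathbb{C}^\times)^n$, not necessarily irreducible, and let $V_\tors$ be the set of its points whose coordinates are roots of unity.
A \emph{torsion coset} is a translate of a subtorus by a point of finite order.
By a theorem of Laurent \cite{Lau84}, only finitely many torsion cosets are maximal among those contained in $V$.
They are the irreducible components of the Zariski closure of $V_\tors$.
We write $V_\tors^j$ for the union of those of dimension $j$; the elements of $V^0_\tors$ are the \emph{isolated} torsion points.

Ruppert \cite{Rup93} conjectured that a hypersurface of multidegree $(d_1,\dots,d_n)$ has $O_n(d_1\cdots d_n)$ isolated torsion points.
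For $n=2$, Beukers and Smyth \cite{BS02} obtained a bound proportional to the area of the Newton polygon, and Aliev and Smyth \cite{AS12} conjectured a bound proportional to the volume of the Newton polytope for every $n$.
For $V$ defined in degree $\delta$, the work of Amoroso and Viada \cite{AV09} on small points gives $\deg(V^j_\tors)=O_n(\delta^{n-j})$ up to a power of $\log\delta$.
Mart\'inez \cite{Mar15} removed the logarithm and proved both conjectures; with Galateau he then carried his method over to abelian varieties \cite{GM17}.
The finiteness statement alone has short proofs, such as that of H.~Schmidt \cite{Sch20}, but we know of no other proof of Mart\'inez's bounds.

In this article we give a simpler proof of his two main theorems, in the following form.

\begin{theorem}\label{thm:degree}
If $V\subset\Gm^n$ has dimension $d$ and is the zero set of polynomials of degree at most $\delta$, then
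\[
\deg(V^j_\tors)\leq 8^{n(d-j)}\,\delta^{n-j}\qquad(0\le j\le d).
\]
\end{theorem}

Let $\Delta\subset\mathbb{R}^n$ be a convex polytope with vertices in $\mathbb{Z}^n$.
The \emph{toric degree} $\deg_\Delta(W)$ of a variety $W\subset\Gm^n$ of pure dimension $m$ is the number of common zeros on $W$ of $m$ general Laurent polynomials supported in $\Delta$.

\begin{theorem}\label{thm:toric}
If $V\subset\Gm^n$ has dimension $d$ and is the zero set of Laurent polynomials supported in $\Delta$, then
\[
\deg_\Delta(V^j_\tors)\leq 8^{n(d-j)}\,n!\,\vol_n(\Delta)\qquad(0\le j\le d).
\]
\end{theorem}

\begin{corollary}\label{cor}
The hypersurface defined by a nonzero complex Laurent polynomial supported in a convex body $C\subset\mathbb{R}^n$ has at most $8^{n(n-1)}n!\vol_n(C)$ isolated torsion points.
\end{corollary}

To compare the constants, leave aside the trivial cases $n=1$ and $d=n$.
Put $M=(2n-1)(n-1)(2^{2n}+2^{n+1}-2)\ge4^n$ and let $\omega_n\le 2^n$ be the volume of the unit ball.
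In their sharpest form, \cite[Theorems 1.3 and 1.4]{Mar15} have the constants $M^{d(n-j)}$ and $M^{(n-1)(n-j)}2^nn^{2n}\omega_n^{-1}$.
Since $n-j\geq2$ when $j<d$, we have $8^{n(d-j)}\le M^{d(n-j)}$.
As $n!\le n^{2n}$, both of those theorems follow from the ones above.

\medskip

We keep the strategy of \cite{AV09} and \cite{Mar15}.
Given an irreducible $W\subset V$ lying in no torsion coset of $V$, one looks for a hypersurface of degree $O_n(\delta)$ that contains $W_\tors$ but not $W$, and then applies B\'ezout's theorem.
We also keep the Galois automorphisms used in \cite{BS02} and \cite{Mar15}, and the idea of dividing by a stabilizer.

What changes is the way to find the hypersurface (Theorem \ref{thm:interp}, the counterpart of \cite[Theorem 4.1]{Mar15}).
Suppose that there is none.
Lemma \ref{lem:odd} reduces us to points of odd order, on which an automorphism $\sigma$ acts by squaring.
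In Proposition \ref{prop:coset} we consider the tangent spaces cut out by the equations of $W$ of low degree.
At a torsion point, each derivative $a$ of their slopes satisfies $a=2\sigma(a)$, and therefore vanishes.
So these spaces are constant along $W$, and exponentiating gives a torsion coset between $W$ and $V$.
Tangent and jet spaces were used to linearize difference equations by Pillay and Ziegler \cite{PZ03}, and producing a subgroup from invariant derivations is a familiar step in zero estimates \cite{Phi86}; we need no result from either source.

The argument does without the bounds of Chardin \cite{Cha89} and of Chardin and Philippon \cite{CP99} for Hilbert functions, on which \cite{Mar15} rests.
It also needs no degrees of incomplete definition and no discussion of fields of definition.
One short induction (Theorem \ref{thm:ind}) replaces the two in \cite{Mar15}, and since it applies to any polytope, John's ellipsoid theorem is not needed either.
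Beyond basic algebraic geometry, we use only the textbook facts in Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Subgroups and roots of unity}
An algebraic subgroup $G\subset\Gm^n$ is defined by equations $x^\lambda=1$ with $\lambda\in\mathbb{Z}^n$.
It is the kernel of a surjective homomorphism $\Gm^n\to\Gm^s$ given by monomials, with $s\le n$.
If it is connected, it is a subtorus, and its torsion points are Zariski dense in it. See \cite[\S3.2]{BG06}.

Let $\Qab\subset\mathbb{C}$ be the field generated by all roots of unity.
Its Galois group is $\prod_p\mathbb{Z}_p^\times$, so it has the following automorphisms:
\begin{itemize}
\item $\sigma$, which squares the roots of unity of odd order and fixes those of $2$-power order;
\item $\tau_l$, for $l\ge1$, which fixes the roots of unity of odd order and raises those of $2$-power order to the power $1+2^l$.
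\end{itemize}
Automorphisms act on torsion points coordinatewise, and on polynomials through their coefficients; the latter action is written $f\mapsto f^\sigma$.

\subsection{Toric degree}
Multiplying all equations by a monomial, we assume from now on that $0\in\Delta$.
Let $R_k$ be the space of complex Laurent polynomials supported in $k\Delta$.
Then $1\in R_k\subset R_{k+1}$ and $R_kR_l\subset R_{k+l}$.
Each $R_k$ is stable under the translations $f(x)\mapsto f(gx)$ and under the derivations
\[
\partial_i=x_i\frac{\partial}{\partial x_i},\qquad \partial_v=\sum_{i=1}^n v_i\partial_i\quad(v\in\mathbb{C}^n).
\]
We use $\partial_1,\dots,\partial_n$ to identify every tangent space of $\Gm^n$ with $\mathbb{C}^n$.

On a suitable projective toric compactification of $\Gm^n$, the polytope $\Delta$ defines a globally generated line bundle $L$ with $H^0(L^{\otimes k})=R_k$ and $(L^n)=n!\vol_n(\Delta)$; see \cite[\S3.4 and \S5.3]{Ful93}.
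By Bertini's theorem, $\deg_\Delta(W)=(L^m\cdot\overline{W})$ for $W$ of pure dimension $m$.
In particular,
\begin{equation}\label{eq:volume}
\deg_\Delta(\Gm^n)=n!\vol_n(\Delta).
\end{equation}
Let $W$ be irreducible of dimension $m\geq1$ and let $F\in R_k$ not vanish identically on $W$.
The components $W_1,\dots,W_t$ of $W\cap\{F=0\}$ have dimension $m-1$, and their closures occur in the effective divisor of the section $F$ on $\overline W$.
This gives B\'ezout's inequality
\begin{equation}\label{eq:bezout}
\sum_{i=1}^t\deg_\Delta(W_i)\le k\deg_\Delta(W).
\end{equation}

\section{Interpolation of torsion points}

Let $W\subset\Gm^n$ be irreducible, and let $I_k$ be the space of elements of $R_k$ that vanish on $W$.
We call a subset $S\subset W$ \emph{$k$-dense} if every element of $R_k$ that vanishes on $S$ belongs to $I_k$.
A $k$-dense set is nonempty, and is $k'$-dense for all $k'\le k$.
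By taking products and using the irreducibility of $W$, we see that
\begin{equation}\label{eq:union}
\text{a union of at most $t$ sets, none of them $k$-dense, is not $tk$-dense.}
\end{equation}
Put
\[
\kappa=2^{2n-1},\qquad\theta=2^{n+1}\kappa=8^n.
\]
\emph{Until the end of the proof of Proposition \ref{prop:coset}, we assume that $\dim W\ge1$ and that $W_\tors$ is $\theta$-dense.}

Let
\[
G=\{g\in\Gm^n\mid f(gx)\in I_\kappa\text{ for all }f\in I_\kappa\}
\]
be the stabilizer of the finite-dimensional space $I_\kappa$.
It is an algebraic subgroup, and it does not change when $W$ is translated.
We call a Laurent polynomial \emph{homogeneous} if its coefficients lie in $\Qab$ and all its monomials restrict to the same character of $G$.
Then
\begin{equation}\label{eq:span}
I_k\text{ is spanned by homogeneous polynomials for every }k\le\kappa.
\end{equation}
Indeed, $I_k$ is defined in $R_k$ by vanishing at torsion points, so it has a basis with coefficients in $\Qab$.
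Moreover $I_k=I_\kappa\cap R_k$ is stable under $G$, so it contains the homogeneous parts of the elements of this basis.

Fix a surjective monomial homomorphism $\pi:\Gm^n\to\Gm^s$ with kernel $G$.
For $m\ge0$, let $U_m$ be the group of torsion points $\omega\in\Gm^n$ such that $\pi(\omega)^{2^m}$ has odd order.
These groups increase, every torsion point lies in one of them, and $[U_{m+1}:U_m]\le2^s\le 2^n$.

\begin{lemma}\label{lem:odd}
There is a torsion point $\xi$ such that $W\cap\xi U_0$ is $\kappa$-dense.
\end{lemma}

\begin{proof}
Since $R_\kappa$ has finite dimension, some finite subset of $W_\tors$ is $\kappa$-dense.
So there is a least $m$ such that $W\cap\xi U_m$ is $\kappa$-dense for some torsion point $\xi$.
Translating $W$, we may take $\xi=1$.
Suppose that $m\geq1$.
By minimality, the cosets of $U_{m-1}$ divide $W\cap U_m$ into at most $2^n$ sets that are not $\kappa$-dense.

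For each point $\eta\in\Gm^s$ of order $2$, choose $h_\eta\in\pi^{-1}(\eta)$.
As $h_\eta\notin G$, by \eqref{eq:span} there is a homogeneous $f_\eta\in I_\kappa$ such that $f_\eta(h_\eta x)$ does not vanish identically on $W$.
We claim that every $\omega\in W_\tors\setminus U_m$ is a zero of one of the $2^s-1$ polynomials $f_\eta(h_\eta x)\in R_\kappa$.

Take $l\ge m$ with $\omega\in U_{l+1}\setminus U_l$, and let $\tau=\tau_l$.
Then $\tau\pi(\omega)=\eta\,\pi(\omega)$ for some $\eta$ of order $2$, while $\tau$ fixes $\pi(U_m)$ pointwise.
In other words,
\[
\tau\omega\in h_\eta\omega G,\qquad \tau u\in uG\quad\text{for all }u\in U_m.
\]
Write $f=f_\eta$; its zero set is stable under $G$.
For $u\in W\cap U_m$ we get $f(\tau u)=0$, that is, $f^{\tau^{-1}}(u)=0$.
By density, $f^{\tau^{-1}}$ vanishes on $W$, and in particular at $\omega$.
Thus $f(\tau\omega)=0$, and so $f(h_\eta\omega)=0$, as claimed.

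We have covered $W_\tors$ by fewer than $2^{n+1}$ sets that are not $\kappa$-dense.
By \eqref{eq:union}, this contradicts its $\theta$-density. Hence $m=0$.
\end{proof}

The next result is the heart of the proof.

\begin{proposition}\label{prop:coset}
If $S=W\cap U_0$ is $\kappa$-dense, then $W$ lies in a torsion coset on which every element of $I_1$ vanishes.
\end{proposition}

\begin{proof}
For $f\in\Qab(x_1,\dots,x_n)$, put $f^*(x)=f^\sigma(x_1^2,\dots,x_n^2)$.
The map $f\mapsto f^*$ is a field homomorphism, it sends elements of $R_k$ into $R_{2k}$, and
\begin{equation}\label{eq:chain}
\partial_i(f^*)=2(\partial_if)^*.
\end{equation}
If $\omega\in S$, then $\pi(\omega)$ has odd order, so $\sigma\omega=g\omega^2$ for some $g\in G$.
For $f$ homogeneous of character $\chi$, this gives $\sigma(f(\omega))=\chi(g)f^*(\omega)$.
Therefore $f^*(\omega)=0$ if and only if $f(\omega)=0$, and
\begin{equation}\label{eq:star}
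\rho^*(\omega)=\sigma(\rho(\omega))
\end{equation}
whenever $\rho$ is a quotient of two homogeneous polynomials of the same character, with denominator nonzero at $\omega$.

\smallskip
\emph{Step 1: choice of equations.}
Choose homogeneous polynomials $f_1,\dots,f_r$ with $f_l\in I_{4^{l-1}}$, such that the $r\times n$ matrix $J=(\partial_if_l)_{l,i}$ has rank $r$ at some point of $W$, and with $r\geq0$ as large as possible.
For $x\in W$, the space $T_x=\ker J(x)$ contains the tangent space of $W$ at $x$. Hence $r\le n-1$.

The $r\times r$ minors of $J$ are homogeneous, all of the same character.
They lie in $R_e$, where $e=1+4+\dots+4^{r-1}=(4^r-1)/3$, and
\[
3e<4^r\le\kappa,\qquad 4e\le\kappa.
\]
Fix such a minor $Q$ that is not identically zero on $W$ (with $Q=1$ if $r=0$), and put $W^\circ=W\cap\{Q\neq0\}$.
By the maximality of $r$ and \eqref{eq:span},
\begin{equation}\label{eq:max}
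\partial_vf(x)=0\qquad\text{for all }f\in I_{4^r},\ x\in W^\circ,\ v\in T_x.
\end{equation}
We call \emph{slopes} the quotients $P/Q$, where $P$ runs over the $r\times r$ minors of $J$.
By Cramer's rule there are vectors $w_1,\dots,w_{n-r}$, each of whose coordinates is zero or a slope up to sign, whose values at any $x\in W^\circ$ form a basis of $T_x$.

\smallskip
\emph{Step 2: the slopes at torsion points.}
Each $f_l^*$ lies in $R_{4^r}$ and vanishes on $S$, so it lies in $I_{4^r}$.
By \eqref{eq:chain} and \eqref{eq:max}, for each $x\in W^\circ$ there is an $r\times r$ matrix $A$ with $J^*(x)=AJ(x)$.
Thus every $r\times r$ minor $P$ satisfies $P^*(x)=\det(A)P(x)$.
It follows that
\[
F=P^*Q-PQ^*\in I_{3e}\subset I_{4^r}.
\]

Let $\omega\in S\cap W^\circ$ and $\gamma=P/Q$.
Then $\gamma^*-\gamma=F/(QQ^*)$, and the denominator is nonzero at $\omega$.
Since $F(\omega)=0$ and \eqref{eq:max} applies to $F$, we obtain
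\[
\gamma^*(\omega)=\gamma(\omega),\qquad
\partial_v(\gamma^*)(\omega)=\partial_v\gamma(\omega)\quad\text{for all }v\in T_\omega.
\]
By \eqref{eq:star}, the first equality says that $\sigma$ fixes the value at $\omega$ of every slope.
So $\sigma$ fixes each basis vector $v=w_b(\omega)$.
For such a $v$, put $a=\partial_v\gamma(\omega)\in\Qab$.
The second equality, together with \eqref{eq:chain} and with \eqref{eq:star} for $\rho=\partial_i\gamma$, gives
\[
a=\partial_v(\gamma^*)(\omega)=2\sum_{i=1}^n v_i\,\sigma\big(\partial_i\gamma(\omega)\big)=2\sigma(a).
\]
As $a$ is algebraic, $\sigma^N(a)=a$ for some $N\ge1$. Then $a=2^Na$, so $a=0$.

\smallskip
\emph{Step 3: the slopes are constant.}
Let $\gamma=P/Q$ be a slope and write $w_b=(w_{b1},\dots,w_{bn})$. The polynomial
\[
Q^4\sum_{i=1}^n w_{bi}\,\partial_i\gamma
=Q\sum_{i=1}^n(Qw_{bi})(Q\,\partial_iP-P\,\partial_iQ)\in R_{4e}
\]
vanishes on $S\cap W^\circ$ by Step 2, and on the rest of $S$ because of the factor $Q$.
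By density it vanishes on $W$.
So at every $x\in W^\circ$ the differential of $\gamma$ is zero on $T_x$, and hence on the tangent space of $W$.
As $W$ is irreducible, $\gamma$ is constant on $W^\circ$.
This holds for all slopes, so $T_x$ is the same subspace $T\subset\mathbb{C}^n$ for all $x\in W^\circ$.

\smallskip
\emph{Step 4: the coset.}
Fix $\omega\in S$, and let $H$ be the Zariski closure of $\exp(T)$, the exponential being taken coordinatewise.
It is a connected algebraic subgroup, that is, a subtorus.
For $v\in T$, the derivation $\partial_v$ preserves $R_1$, so by \eqref{eq:max} it preserves $I_1$.
Hence, for all $f\in I_1$,
\[
f(\omega\exp v)=\sum_{k\ge0}\frac{\partial_v^kf(\omega)}{k!}=0.
\]
Thus $I_1$ vanishes on $\omega H$.
Finally, if a monomial $x^\lambda$ equals $1$ on $H$, then $\langle\lambda,v\rangle=0$ and $\partial_vx^\lambda=0$ for all $v\in T$.
So $x^\lambda$ has zero differential on $W^\circ$ and is constant on $W$.
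These monomials define $H$, and therefore $W\subset\omega H$.
\end{proof}

\begin{theorem}\label{thm:interp}
Let $V\subset\Gm^n$ be defined by elements of $R_1$, and let $W\subset V$ be irreducible.
Suppose that no torsion coset $B$ satisfies $W\subset B\subset V$.
Then some $F\in R_\theta$ vanishes on $W_\tors$ but not on all of $W$.
\end{theorem}

\begin{proof}
If $W$ is a point, it is not torsion, and we take $F=1$.
Otherwise, suppose that $W_\tors$ is $\theta$-dense.
By Lemma \ref{lem:odd}, after translating $V$ and $W$ by a torsion point, we may assume that $W\cap U_0$ is $\kappa$-dense.
The equations of $V$ belong to $I_1$, so Proposition \ref{prop:coset} gives a torsion coset between $W$ and $V$, a contradiction.
\end{proof}

\section{Induction on the dimension}

Let $V\subset\Gm^n$ have dimension $d$ and be defined by elements of $R_1$, and fix $0\le j\le d$.
For $W\subset\Gm^n$, let $N(W)\in[0,\infty]$ be the sum of $\deg_\Delta(B)$ over those maximal torsion cosets $B$ of $V$ that have dimension $j$ and lie in $W$.

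\begin{theorem}\label{thm:ind}
Every irreducible variety $W\subset\Gm^n$ of dimension $m\ge j$ satisfies
\[
N(W)\le\theta^{\min(m,d)-j}\deg_\Delta(W).
\]
\end{theorem}

\begin{proof}
If $m=j$, the only coset that can contribute is $W$ itself.
Let $m>j$ and argue by induction on $m$.
If $W$ lies in a torsion coset contained in $V$, no coset of dimension $j$ in $W$ is maximal, and $N(W)=0$.

Otherwise there is an $F\in R_k$ that vanishes on $W\cap V_\tors$ but not on all of $W$, with $k$ as follows.
If $W\not\subset V$, we take an equation of $V$, and $k=1$.
If $W\subset V$, which forces $m\le d$, we use Theorem \ref{thm:interp}, and $k=\theta$.
Each coset counted by $N(W)$ is irreducible and is the closure of its torsion points, so it lies in one of the components $W_1,\dots,W_t$ of $W\cap\{F=0\}$.
By induction and \eqref{eq:bezout},
\[
N(W)\le\sum_{i=1}^tN(W_i)\le\theta^{\min(m-1,d)-j}\,k\deg_\Delta(W)\le\theta^{\min(m,d)-j}\deg_\Delta(W).\qedhere
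\]
\end{proof}

\section{Proof of the bounds and of the conjectures}

Taking $W=\Gm^n$ in Theorem \ref{thm:ind} and using \eqref{eq:volume}, we find
\begin{equation}\label{eq:final}
\sum_B\deg_\Delta(B)\le8^{n(d-j)}\,n!\vol_n(\Delta),
\end{equation}
where $B$ runs over the maximal torsion cosets of $V$ of dimension $j$.

\begin{proof}[Proof of Theorems \ref{thm:degree} and \ref{thm:toric}]
Let $V$ be defined in degree at most $\delta$, where we may assume $\delta\ge1$, and first take for $\Delta$ the standard simplex dilated by $\delta$.
Then $\deg_\Delta(B)=\delta^j\deg(B)$ and $n!\vol_n(\Delta)=\delta^n$, so \eqref{eq:final} reads
\[
\sum_B\deg(B)\le8^{n(d-j)}\delta^{n-j}.
\]
In particular, every variety has finitely many maximal torsion cosets.
Each torsion point of $V$ lies in one of them, so they are the irreducible components of the closure of $V_\tors$; this is Laurent's theorem.
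The last inequality is now Theorem \ref{thm:degree}, and \eqref{eq:final} for an arbitrary $\Delta$ is Theorem \ref{thm:toric}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{thm:toric} with $d=n-1$ and $j=0$ to the Newton polytope $\Delta\subset C$ of the polynomial.
\end{proof}

The choice $C=\Delta$ gives the conjecture of Aliev and Smyth, and the choice $C=[0,d_1]\times\dots\times[0,d_n]$ gives that of Ruppert.

\section{Example}

The exponent of $\delta$ in Theorem \ref{thm:degree} cannot be lowered for any $j<n$.
Consider the hypersurface
\[
x_1^\delta+\dots+x_{n-j}^\delta=n-j.
\]
By the equality case of the triangle inequality, a torsion point lies on it exactly when $x_1^\delta=\dots=x_{n-j}^\delta=1$.
So it has $\delta^{n-j}$ maximal torsion cosets, each of dimension $j$ and degree $1$.
The constant must also grow with $n$: Mart\'inez \cite[\S6]{Mar15} constructs hypersurfaces of degree $\delta$ with $n!\,\delta^n$ isolated torsion points.

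\begin{thebibliography}{Mar15}

\bibitem[AS12]{AS12}
I.~Aliev and C.~Smyth, \emph{Solving algebraic equations in roots of unity}, Forum Math. \textbf{24} (2012), 641--665.

\bibitem[AV09]{AV09}
F.~Amoroso and E.~Viada, \emph{Small points on subvarieties of a torus}, Duke Math. J. \textbf{150} (2009), 407--442.

\bibitem[BG06]{BG06}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[BS02]{BS02}
F.~Beukers and C.~J. Smyth, \emph{Cyclotomic points on curves}, Number theory for the millennium I, A K Peters, 2002, 67--85.

\bibitem[Cha89]{Cha89}
M.~Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France \textbf{117} (1989), 305--318.

\bibitem[CP99]{CP99}
M.~Chardin and P.~Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. \textbf{8} (1999), 471--481.

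\bibitem[Ful93]{Ful93}
W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[GM17]{GM17}
A.~Galateau and C.~Mart\'inez, \emph{A bound for the torsion on subvarieties of abelian varieties}, arXiv:1710.04577.

\bibitem[Lau84]{Lau84}
M.~Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

\bibitem[Mar15]{Mar15}
C.~Mart\'inez, \emph{The number of maximal torsion cosets in subvarieties of tori}, arXiv:1509.05898 (2015).

\bibitem[Phi86]{Phi86}
P.~Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France \textbf{114} (1986), 355--383.

\bibitem[PZ03]{PZ03}
A.~Pillay and M.~Ziegler, \emph{Jet spaces of varieties over differential and difference fields}, Selecta Math. (N.S.) \textbf{9} (2003), 579--599.

\bibitem[Rup93]{Rup93}
W.~M. Ruppert, \emph{Solving algebraic equations in roots of unity}, J. Reine Angew. Math. \textbf{435} (1993), 119--156.

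\bibitem[Sch20]{Sch20}
H.~Schmidt, \emph{A short note on Manin--Mumford}, arXiv:2003.01689.

\end{thebibliography}

\end{document}
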